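\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\Ber{\operatorname{Ber}}\def\Str{\operatorname{Str}}
\def\str{\operatorname{str}}\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\EE{\mathcal{E}}\def\KK{\mathcal{K}}\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}\def\NN{\mathcal{N}}\def\GG{\mathcal{G}}
\def\LL{\mathfrak{L}}\def\xe{\mathfrak{e}}\def\xxi{\mathfrak{i}}
\def\bt{\bar\theta}\def\ad{a^{d+\delta}}
\def\la{\langle}\def\ra{\rangle}
\begin{document}
\title[Supertrace heat asymptotics]{Supertrace heat asymptotics of all orders for the de Rham complex on a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
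\begin{abstract}
A graded symbol calculus gives a finite recursion for all the supertrace invariants $\ad_{n,m,k}$ of the twisted de Rham complex with absolute boundary conditions. In every dimension $m$, we obtain closed formulas for the whole coefficient of order $m+2$, for all boundary invariants with $n-k\le m+1$, and for the interior invariant of order $m+3$. We also correct the formula for $\ad_{m+1,m,0}$.
\end{abstract}
\maketitle

\section{Introduction}
Consider a compact $m$ dimensional Riemannian manifold $(M,g)$ with smooth boundary, and a real dilaton $\phi\in C^\infty(M)$. The operator $d_\phi:=e^{-\phi}de^\phi$ and its formal adjoint $\delta_\phi$ define the Witten Laplacian $\Delta:=d_\phi\delta_\phi+\delta_\phi d_\phi$.

Take a local orthonormal frame $\{e_i\}$ in which $e_m$ is the inward geodesic normal near $\partial M$. Tensor indices $a,b,c,d$ run from $1$ to $m-1$, other tensor indices run from $1$ to $m$, and repeated indices other than $m$ are summed. The curvature $R$ has $R_{1221}=1$ on the unit sphere, $\rho$ is the Ricci tensor, $\tau$ is the scalar curvature, and $L_{ab}:=g(\nabla_{e_a}e_b,e_m)$. Covariant derivatives on $M$ and on $\partial M$ are written `;' and `:'. A tilde marks an intrinsic quantity of $\partial M$. Exterior and interior multiplication by $e_i$ are $\xe_i$ and $\xxi_i$.

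For $\sigma\in\{0,1\}$, we impose the \emph{absolute boundary conditions}
$$\xxi_m\omega=0\quad\text{and}\quad\xxi_md_{\sigma\phi}\omega=0\quad\text{on }\partial M.$$
The choice $\sigma=0$ is that of \cite{GKV1}, while $\sigma=1$ is the one adapted to the complex $d_\phi$. They agree when $\phi_{;m}=0$ on $\partial M$, which we do not assume.

For a smooth endomorphism $F$ preserving the degree of forms, the supertrace has an expansion $\Str(Fe^{-t\Delta})\sim\sum_na_n(F)t^{(n-m)/2}$ as $t\downarrow0$ \cite{Gr,Se}. For a function $f$,
$$a_n(f)=\int_Mf\,\ad_{n,m}\,dx+\sum_k\int_{\partial M}\nabla_{e_m}^kf\cdot\ad_{n,m,k}\,dy,$$
where the local invariants are polynomial in the derivatives of $\phi$. The lowest orders were found by Gilkey, Kirsten, Vassilevich, and Zelnikov \cite{GKVZ}:

\begin{theorem}\label{T1}
The invariant $\ad_{n,m}$ vanishes for $n<m$ and for $n$ odd, and $\ad_{n,m,k}$ vanishes for $n<m+k$. The invariants $\ad_{m,m}$ and $\ad_{m,m,0}$ are the Chern--Gauss--Bonnet integrands.
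\end{theorem}

Gilkey, Kirsten, and Vassilevich treated the order $n=m+1$ in \cite[Theorem 1.2]{GKV1}. In \cite{GKV2} they computed the interior invariant $\ad_{m+2,m}$, following partial results in \cite{G79}. We know of no evaluation of the boundary invariants with $n\ge m+2$ for general $m$.

We handle all orders together. Let $[P]_\nu$ be the part of $P$ which is homogeneous of degree $\nu$ in $\phi$. Define formal series
$$A^j:=\sum_{\nu\ge0}[\ad_{m+j+\nu,m}]_\nu,\qquad A^j_k:=\sum_{\nu\ge0}[\ad_{m+k+j+\nu,m,k}]_\nu .$$
The invariants are recovered from
\begin{equation}\label{rec}
\ad_{n,m}=\sum_j[A^j]_{n-m-j},\qquad\ad_{n,m,k}=\sum_j[A_k^j]_{n-m-k-j}.
\end{equation}

Let $\theta_i,\bt_i$ be anticommuting variables and put $\hat h:=h_{ij}\bt_i\theta_j$ for a $2$-tensor $h$. Let $\Ber_\ell$ take the coefficient of $\bt_1\theta_1\cdots\bt_\ell\theta_\ell$; this is contraction with the totally antisymmetric tensor. Set
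\begin{gather*}
\EE:=\tfrac12R_{ijkl}\bt_i\bt_j\theta_k\theta_l+2\phi_{;ij}\bt_i\theta_j-\phi_{;i}\phi_{;i},\\
\la X\ra_M:=(4\pi)^{-m/2}\Ber_m(e^\EE X),\qquad
\la X\ra:=(4\pi)^{-(m-1)/2}\Ber_{m-1}(e^\EE X).
\end{gather*}
Thus $\theta_m$ and $\bt_m$ are set to zero in the boundary bracket $\la\cdot\ra$. In the interior, let
$$\KK:=\hat\rho+\phi_{;ii},\qquad T_{ij}:=\tfrac1{12}\la\delta_{ij}+2\KK\bt_i\theta_j\ra_M,\qquad J_i:=T_{ij;j}+\tfrac16\la\KK\ra_M\phi_{;i}.$$
On the boundary, let
\begin{align*}
&W_\sigma:=\hat L+\sigma\phi_{;m},&&\gamma_i:=\textstyle\sum_{l\ge0}W_\sigma^l/\Gamma(\frac{i+l}2),\\
&C:=\theta_a(\hat L_{:a}+\phi_{;am}),&&\bar C:=\bt_a(\hat L_{:a}+\phi_{;am}),\\
&\Xi_a:=\bt_aC+\bar C\theta_a,&&X_1:=(R_{ammb}+L_{ac}L_{cb})\bt_a\theta_b+\phi_{;mm},\\
&X_2:=L_{aa}-\EE_{;m},&&X_3:=-4\bar CC-2L_{ac}L_{cb}\bt_a\theta_b,
\end{align*}
$$\PP:=\tfrac1{12}\gamma_2\tilde\KK+\tfrac1{12\sqrt\pi}L_{aa}+\tfrac14\gamma_4X_1+\tfrac1{16}(\gamma_4+\gamma_6)X_3.$$
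By nilpotence, each of these expressions is a finite sum in every degree in $\phi$. Our main results are the next two theorems.

\begin{theorem}\label{T2}
For $j<0$ one has $A^j=A_k^j=0$, and $A^j=0$ for odd $j$. For every $m$ and every $k\ge0$:
\begin{enumerate}
\item $A^0=\la1\ra_M$ and $A^2=J_{i;i}$. If $\partial_s$ is the variation $\partial_sg=-2\rho$, $\partial_s\phi=\phi_{;ii}$, then
$$12A^2dx=(A^0)_{;ii}\,dx+\partial_s(A^0dx).$$
\item $A_k^0=2^{-k-1}\la\gamma_{k+2}\ra$.
\item $A_k^1=2^{-k-4}\big\la8\gamma_{k+2}X_1-\{4\gamma_{k+3}+k(k+3)\gamma_{k+5}\}X_2$\\[2pt]
\hspace*{6em}$+\{2\gamma_{k+4}+k(k+3)\gamma_{k+6}\}X_3-\frac4{\Gamma(1+k/2)}(2X_1+X_3)\big\ra$.
\item If $\sigma=1$, then $A_0^1=\frac14\la\gamma_3\Xi_a\ra_{:a}$.
\item If $\sigma=1$, then
$$A_0^2=J_m+\big\{T_{am}+\tfrac1{24}\la\gamma_2\ra_{:a}+\la\PP\bt_a\theta_b\ra_{:b}
+\la\PP\phi_{;a}+\tfrac18(\gamma_4+\gamma_6)L_{ab}\Xi_b\ra\big\}_{:a}.$$
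\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
For each $j\ge0$ there are finitely many polynomials $P^j_I$ in $\theta_a$, $\bt_a$, and the jets of $g$ and $\phi$, indexed by triples $I=(i_1,i_2,i_3)$ of non-negative integers, such that for all $k\ge0$
$$A_k^j=\sum_I\sum_{l\ge0}\binom{k+i_1-1}k\binom{l+i_2-1}l
\frac{\la P_I^jW_\sigma^l\ra}{2^{k+i_1}\Gamma(\frac{k+l+i_1+i_2+i_3}2)}.$$
They are obtained by $2j$ steps of the recursion \eqref{ric}--\eqref{Zeq}, followed by a Gaussian mean. The recursion is the same in all dimensions.
\end{theorem}

By \eqref{rec}, Theorem \ref{T3} determines every boundary invariant. We have expanded the recursion into tensors only in the cases listed in Theorem \ref{T2}. These cases give the two leading terms in $\phi$ of every $\ad_{n,m,k}$. They also give the following complete evaluations; note that $[A_0^2]_0$ does not depend on $\sigma$.

\begin{corollary}\label{C4}
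Let $\sigma\in\{0,1\}$. With the values given in Theorem \ref{T2}:
\begin{enumerate}
\item $\ad_{m+k,m,k}=[A_k^0]_0$ and $\ad_{m+k+1,m,k}=[A_k^0]_1+[A_k^1]_0$ for all $k\ge0$.
\item $\ad_{m+2,m,0}=[A_0^0]_2+[A_0^1]_1+[A_0^2]_0$.
\item $\ad_{m+2,m}=[A^0]_2+[A^2]_0$ and $\ad_{m+3,m}=[A^0]_3+[A^2]_1$.
\item If $m\ge2$ and $n\ge m+k$, then $\ad_{n,m,k}$ has degree exactly $n-m-k$ in $\phi$. So the boundary vanishing range in Theorem \ref{T1} is optimal.
\end{enumerate}
\end{corollary}

In particular $a_{m+2}(f)$ is determined in every dimension. For $n=m+1$ we recover \cite[Theorem 1.2]{GKV1}, except for one sum, which is corrected in Remark \ref{R1}.

The use of a symbol calculus with anticommuting variables in index theory is due to Getzler \cite{Ge}; see also \cite{BGV}. The series $A^0$ is the Mathai--Quillen form \cite{MQ}, whose appearance as a limit of the supertrace is known \cite{BZ,Lu}. Br\"uning and Ma \cite{BM} proved the local Gauss--Bonnet theorem with boundary using Berezin integrals and a model problem on a half space. Assertion (2) of Theorem \ref{T2} is close to that model and to the Robin coefficients of \cite{BFSV}. Other treatments of the order $n=m$ are in \cite{AG,DH}. Our principal contribution is the computation of the corrections to these leading terms. For this we borrow the Riccati factorization used for Dirichlet-to-Neumann maps \cite{LU}, and a variational identity of the kind used for analytic torsion \cite{RS,BZ}.

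The paper is organized as follows. Section \ref{S2} describes $\Delta$ near the boundary. Section \ref{S3} proves Theorem \ref{T3} and Assertions (2)--(4) of Theorem \ref{T2}. Section \ref{S4} proves the variational identity and Assertion (1). Section \ref{S5} combines these results to prove Assertion (5).

\section{Formulas for the Witten Laplacian}\label{S2}
Identify endomorphisms of the exterior algebra with polynomials in $\theta,\bt$ by sending totally antisymmetrized products of the $\xe_i,\xxi_i$ to the same products of the $\theta_i,\bt_i$. Then $\hat h$ corresponds to $\frac12h_{ii}-h_{ij}\xe_j\xxi_i$, and the pointwise supertrace $\str$ is the top coefficient $\Ber$. The Weitzenb\"ock formula \cite{BGV,GKV1} reads
\begin{equation}\label{weit}
\Delta=\nabla^*\nabla-E,\qquad E=\EE-\tfrac14\tau.
\end{equation}

Near the boundary write $g=dr^2+g_r$, and let a prime denote $\partial_r$. Choose coordinates $y$ on $\partial M$ and a frame which is parallel along the normal geodesics. Boundary notation is extended to the level sets of $r$, and $W:=W_1$. Represent a form $\omega_++dr\wedge\omega_-$ by the pair $(\det g_r)^{1/4}(\omega_+,\omega_-)$, so that adjoints are taken with respect to Lebesgue measure. Operators become $2\times2$ matrices. Let $\tr$ be the trace of such a matrix, and set
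$$\chi:=\operatorname{diag}(1,-1),\qquad\Pi:=\operatorname{diag}(1,0).$$
Then $\str(\cdot)=\Ber_{m-1}\tr(\chi\,\cdot)$.

We describe tangential operators by their Weyl symbols in $(y,\xi,\theta_a,\bt_a)$. Composition is the Moyal product
$$X\star Y=\sum_{i\ge0}\frac1{2^ii!}\{X,Y\}_i.$$
Here $\{X,Y\}_0=XY$, $\{\cdot,\cdot\}=\{\cdot,\cdot\}_1$ is the super Poisson bracket with $\{\sqrt{-1}\xi_a,y_b\}=\{\theta_a,\bt_b\}=\delta_{ab}$, and $\{\cdot,\cdot\}_i$ is its $i$th power as a bidifferential operator. For even symbols, $\{X,Y\}_i=(-1)^i\{Y,X\}_i$. Products of symbols written without $\star$ are pointwise.

Let $\lambda$ and $z$ be parameters and put $\mu_0:=(\lambda+|\xi|^2)^{1/2}$. The \emph{order} of a term is its homogeneity in $(\xi,\sqrt\lambda,z)$. A \emph{formal symbol} is a series of polynomials in $\xi,z,\mu_0^{\pm1},(2\mu_0-z)^{-1}$ whose orders tend to $-\infty$. We introduce a second grading:
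$$\text{grade}:=\text{order}+\tfrac12(\text{degree in }\theta,\bt)+(\text{degree in }\phi).$$
The operation $\{\cdot,\cdot\}_i$ lowers the total grade by $i$, while $\partial_z$ lowers it by $1$ and $\partial_r$ preserves it.

Let $\sqrt{-1}\zeta_a$ be the part of grade $1$ in the symbol of $\tilde\nabla_{e_a}$. Then $\zeta_a-\xi(e_a)$ is even, nilpotent, and independent of $\xi$. The \emph{mean} of a polynomial in $\xi$ is its average against $e^{-\zeta_a\zeta_a}d\xi$. By translation invariance, $\zeta_a$ has mean $0$ and $\zeta_a\zeta_b$ has mean $\frac12\delta_{ab}$.

We shall use the structure equations
\begin{gather*}
\tilde R_{abcd}=R_{abcd}+L_{ad}L_{bc}-L_{ac}L_{bd},\qquad R_{abcm}=L_{bc:a}-L_{ac:b},\\
L_{ab}'=R_{ammb}+L_{ac}L_{cb},\qquad[\partial_r,e_a]=L_{ab}e_b,\\
\phi_{;ab}=\phi_{:ab}-L_{ab}\phi_{;m},\qquad\phi_{;am}=(\phi_{;m})_{:a}+L_{ab}\phi_{;b}.
\end{gather*}
They give $W'=X_1$ and
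\begin{equation}\label{split}
\begin{gathered}
\EE=\tilde\EE-W^2+2\bt_mC+2\bar C\theta_m+2\bt_m\theta_m(R_{ammb}\bt_a\theta_b+\phi_{;mm}),\\
\KK|_{\theta_m=\bt_m=0}=\tilde\KK-L_{aa}W+X_1.
\end{gathered}
\end{equation}

Let $Q$ be the twisted exterior derivative of a level set, $\bar Q$ its adjoint, and $H:=Q\bar Q+\bar QQ$. Let $Q_0,\bar Q_0,H_0$ be the parts of their symbols of top grade; these grades are $\frac32,\frac32,2$. Set
$$U:=H_0+W^2,\qquad B:=2\begin{pmatrix}0&Q_0'\\\bar Q_0'&0\end{pmatrix},\qquad\beta:=4Q_0'\bar Q_0'.$$
Since $Q_0'$ and $\bar Q_0'$ are odd, $B^2=\beta\chi$.

\begin{lemma}\label{L21}\
\begin{enumerate}
\item $\Delta=-\partial_r^2+V$, where $V$ is tangential and has symbol $U+B-W'\chi$ modulo terms of grade at most $\frac12$.
\item The boundary conditions are $\partial_r+W_\sigma=0$ on the first component and Dirichlet conditions on the second.
\item $U=\zeta_a\zeta_a-\EE|_{\theta_m=\bt_m=0}$.
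\item With $\theta_m=\bt_m=0$, the means of $Q_0'$, $\bar Q_0'$, $U'$, $\beta$ are $C$, $\bar C$, $X_2$, $X_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
On tangential forms, the Lie derivative along $\partial_r$ is $\nabla_{e_m}-L_{ab}\xe_a\xxi_b$. The factor $(\det g_r)^{1/4}$ adds $\frac12L_{aa}$, and twisting adds $\phi_{;m}$. This proves Assertion (2) and shows that
$$d_\phi=\begin{pmatrix}Q&0\\\partial_r+W&-Q\end{pmatrix},\qquad
\delta_\phi=\begin{pmatrix}\bar Q&-\partial_r+W\\0&-\bar Q\end{pmatrix}.$$
From $d_\phi^2=0$ and its adjoint we get
\begin{equation}\label{Qp}
Q'=[Q,W],\qquad\bar Q'=-[\bar Q,W].
\end{equation}
Multiplying the matrices gives
$$V=H+W\star W-W'\chi+2\begin{pmatrix}0&Q'\\\bar Q'&0\end{pmatrix}.$$
The symbols of $Q$ and $\bar Q$ contain only the grades $\frac32$ and $\frac12$. In coordinates, $\tilde\nabla^*\tilde\nabla$ differs by a scalar function from $-(\partial_\alpha+\varpi_\alpha)g^{\alpha\alpha'}(\partial_{\alpha'}+\varpi_{\alpha'})$, where the connection form $\varpi$ is purely quadratic in $\theta,\bt$. The first brackets cancel in this symmetric product, and also in $W\star W$. Hence, by \eqref{weit} on the level set, $H+W\star W$ has symbol $\zeta_a\zeta_a-\tilde\EE+W^2$ modulo grade $0$. Together with \eqref{split}, this proves Assertions (1) and (3).

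Insert $Q=\xe_a(\tilde\nabla_{e_a}+\phi_{;a})$ and $[\xe_a,W]=L_{ab}\xe_b$ in \eqref{Qp}, and take adjoints. This gives
$$Q_0'=C+\sqrt{-1}L_{ab}\theta_a\zeta_b,\qquad\bar Q_0'=\bar C-\sqrt{-1}L_{ab}\bt_a\zeta_b.$$
Finally, $\zeta_a'-L_{ab}\zeta_b$ is independent of $\xi$, so $(\zeta_a\zeta_a)'$ has mean $L_{aa}$. Assertion (4) follows.
\end{proof}

\section{Symbol calculus for the boundary invariants}\label{S3}
We first recall how the resolvent parametrix computes the heat coefficients. Replace $V$ by its Taylor series at $r=0$, and give $r$ and $s$ order $-1$. The equation
$$(\lambda-\partial_r^2+V)\star G(r,s)=\delta(r-s),$$
with the boundary conditions of Lemma \ref{L21}, has a unique formal solution $G=G^{\rm int}+G^\partial$ of the following type. The series $G^{\rm int}$ solves the equation on the whole line, and on either side of $r=s$ its terms are polynomials in $(r,s)$ times $e^{-\mu_0|r-s|}$. The terms of $G^\partial$ are polynomials in $(r,s)$ times $e^{-\mu_0(r+s)}$. Define a formal symbol by termwise integration:
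$$Z:=\int_0^\infty e^{zr}G^\partial(r,r)\,dr.$$

Let $\LL_t$ be the following operation. Expand in powers of $z$ and apply the inverse Laplace transform $\mu_0^{-i}\mapsto e^{-t|\xi|^2}t^{i/2-1}/\Gamma(\frac i2)$. Then integrate over $T^*_y\partial M$ against $(2\pi)^{1-m}d\xi$ and apply $\Ber_{m-1}$. The next lemma is the theorem of Greiner and Seeley \cite{Gr,Se} in this notation. Passing from their symbols to Weyl symbols changes the integrands only by $\xi$ derivatives.

\begin{lemma}\label{L31}
One has $\sum_{n,k}\ad_{n,m,k}z^kt^{(n-m)/2}=\LL_t(\tr\chi Z)$. If $F=\chi$ near $\partial M$, then the boundary integrand of $\sum_na_n(F)t^{(n-m)/2}$ is $\LL_t(\tr Z)|_{z=0}$.
\end{lemma}

We compute $Z$ algebraically. Induction on the order gives unique formal symbols $\Lambda(r)$ and $\check\Lambda(r)$, with leading term $\mu_0$, such that
\begin{equation}\label{ric}
\Lambda\star\Lambda-\Lambda'=\lambda+V=\check\Lambda\star\check\Lambda+\check\Lambda'.
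\end{equation}
Let $\Lambda_{++}$ be the upper left entry of $\Lambda$. With inverses taken for $\star$, put
\begin{equation}\label{DN}
D:=(\Lambda+\check\Lambda)^{-1},\qquad N:=(\Lambda_{++}-W_\sigma)^{-1}\Pi.
\end{equation}

\begin{lemma}\label{L32}
With all coefficients evaluated at $r=0$,
\begin{equation}\label{Zeq}
\sum_{i\ge0}\frac1{i!}\big(\partial_r^i\Lambda\star\partial_z^iZ+\partial_z^iZ\star\partial_r^i\Lambda\big)-zZ=N-D.
\end{equation}
\end{lemma}

\begin{proof}
All products in this proof are $\star$ products. Solve $\Psi'=-\Lambda\Psi$, $\check\Psi'=\check\Lambda\check\Psi$, and $\Theta'=-\Theta\Lambda$ formally, with initial value $1$. By \eqref{ric}, $\Psi$ and $\check\Psi$ solve the homogeneous equation, and $\Theta(\Lambda+\check\Lambda)\check\Psi$ is constant. The jump condition at $r=s$ shows that
$$G^{\rm int}(r,s)=\begin{cases}\Psi(r)\Psi(s)^{-1}D(s)&\text{if }r\ge s,\\
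\check\Psi(r)\check\Psi(s)^{-1}D(s)=\check\Psi(r)D(0)\Theta(s)&\text{if }r\le s.\end{cases}$$
Add $\Psi(r)(N-D)(0)\Theta(s)$ to this. At $r=0$ the sum has value $N\Theta(s)$ and $r$ derivative $(1-\Lambda N)\Theta(s)$. It satisfies the boundary conditions because $(1-\Pi)N=0$ and $\Pi(\Lambda-W_\sigma)N=\Pi$. So the added term is $G^\partial$.

It follows that $Y(r):=G^\partial(r,r)$ satisfies $Y'=-\Lambda Y-Y\Lambda$ and $Y(0)=N-D$. Multiply by $e^{zr}$ and integrate; multiplication by $r$ becomes $\partial_z$.
\end{proof}

Define the following formal symbols by their binomial series:
$$\mu:=(\lambda+U)^{1/2},\qquad p:=\frac1{2\mu-z},\qquad q:=\frac1{\mu-W_\sigma}.$$
They are homogeneous of grades $1$, $-1$, and $-1$.

\begin{proof}[Proof of Theorem \ref{T3}]
Equations \eqref{ric}--\eqref{Zeq} can be solved order by order, dividing only by $\mu_0$ and $2\mu_0-z$. Since $V$ has grade at most $2$, induction shows that $\Lambda$ and $\check\Lambda$ have grade at most $1$, that $D$ and $N$ have grade at most $-1$, and that $Z$ has grade at most $-2$. Write $Z=Z_0+Z_{1/2}+Z_1+\cdots$, where $Z_j$ has grade $-2-j$.

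Now read the same equations grade by grade. The top components are $\mu$ for $\Lambda$ and $\check\Lambda$, $\frac1{2\mu}$ for $D$, and $q\Pi$ for $N$. Each later component occurs multiplied by $2\mu$, $\mu-W_\sigma$, or $2\mu-z$. The rest of its equation is a finite sum of products of derivatives of earlier components. Polynomials in $p,q,\mu^{-1}$, with coefficients polynomial in $\xi$, form a ring which is closed under differentiation and contains the derivatives of $\mu$. So after $2j$ steps we obtain a finite sum
\begin{equation}\label{fin}
\tr\chi Z_j=\textstyle\sum_IS_I^j\,p^{i_1}q^{i_2}\mu^{-i_3},
\end{equation}
where $S^j_I$ is polynomial in $\xi$ and independent of $\lambda$ and $z$. Let $P_I^j$ be its mean.

Expand $Z_j$ into terms $c\,\xi^\alpha z^k\mu_0^{-i}$, where $c$ has degree $\nu$ in $\phi$. A term which survives $\Ber_{m-1}$ satisfies
$$|\alpha|+k-i+(m-1)+\nu=-2-j.$$
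Its image under $\LL_t$ is a multiple of $t^{(i-2-|\alpha|-m+1)/2}=t^{(k+j+\nu)/2}$. By Lemma \ref{L31}, $A_k^j=0$ for $j<0$, and $\sum_kA_k^jz^k=\LL_1(\tr\chi Z_j)$ for $j\ge0$.

Finally, expand \eqref{fin} in powers of $z$ and $W_\sigma$. The inverse Laplace transform of $\mu^{-i}$ at $t=1$ is $e^{-U}/\Gamma(\frac i2)$. Lemma \ref{L21} (3) then gives the stated formula.
\end{proof}

\begin{lemma}\label{L33}
One has $\tr\chi Z_0=pq$ and
\begin{align*}
\tr\chi Z_1={}&\Big(\frac{pq^2}{2\mu}+\frac{p^2q}\mu-\frac{p^2}{\mu^2}-\frac p{2\mu^3}\Big)W'
-\Big(\frac{pq^2}{4\mu^2}+\frac{p^2q}{2\mu^2}+\frac{p^3q}\mu\Big)U'\\
&+\Big(\frac{pq^2}{8\mu^3}+\frac{p^2q}{4\mu^3}+\frac{p^3q}{\mu^2}-\frac{p^3}{\mu^3}-\frac{3p^2}{4\mu^4}-\frac{3p}{8\mu^5}\Big)\beta.
\end{align*}
At $z=0$, the lower right entry of $Z_1$ is
$$Z_1^{--}=\frac{W'}{4\mu^4}+\frac{U'}{8\mu^5}+\Big(\frac1{4\mu^6}-\frac q{16\mu^5}\Big)\beta.$$
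\end{lemma}

\begin{proof}
The only brackets which could affect the top three grades are $\{\mu,\mu\}$, $\{\mu,\mu^{-1}\}$, $\{\mu-W_\sigma,q\}$, and $\{\mu,Z_0\}+\{Z_0,\mu\}$. These all vanish, so we may use pointwise products. Put $\eta_1:=\frac{U'}{4\mu^2}$ and $\eta_2:=\frac{W'}{2\mu}+\frac\beta{8\mu^3}$. Lemma \ref{L21} and \eqref{ric}, \eqref{DN} give
\begin{gather*}
\Lambda=\mu+\frac B{2\mu}+\eta_1-\eta_2\chi+\cdots,\qquad
\check\Lambda=\mu+\frac B{2\mu}-\eta_1-\eta_2\chi+\cdots,\\
D=\frac1{2\mu}-\frac B{4\mu^3}+\Big(\frac{\eta_2}{2\mu^2}+\frac\beta{8\mu^5}\Big)\chi+\cdots,\qquad
N=\big(q+q^2(\eta_2-\eta_1)\big)\Pi+\cdots.
\end{gather*}
Use $B\Pi+\Pi B=B$, $\partial_zp=p^2$, and $\mu'=2\mu\eta_1$ in \eqref{Zeq} to find
\begin{gather*}
Z_0=p\Big(q\Pi-\frac1{2\mu}\Big),\qquad Z_{1/2}=wB,\quad\text{where}\quad
w:=\frac p{4\mu^3}-\frac{p^2}{2\mu}\Big(q-\frac1\mu\Big),\\
Z_1=p\Big\{q^2(\eta_2-\eta_1)\Pi-\Big(\frac{\eta_2}{2\mu^2}+\frac\beta{8\mu^5}+\frac{w\beta}\mu\Big)\chi
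-\big((2+4\mu p)\eta_1-2\eta_2\chi\big)Z_0\Big\}.
\end{gather*}
The lemma follows by reading off the diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (2) and (3)]
Apply Theorem \ref{T3} to Lemma \ref{L33}. The term $pq$ gives Assertion (2). By Lemma \ref{L21} (4), the coefficients of $2^{-k-4}\la W_\sigma^lX_i\ra$ in $A_k^1$, for $i=1,2,3$, are
$$\frac{4(k+l+2)(1-\delta_{l0})}{\Gamma(\frac{k+l+4}2)},\quad
-\frac{2l+(k+2)(k+3)}{\Gamma(\frac{k+l+5}2)},\quad
\frac{l+(k+2)^2-\delta_{l0}(k+2)(k+4)}{\Gamma(\frac{k+l+6}2)}.$$
Assertion (3) follows from $\Gamma(x+1)=x\Gamma(x)$.
\end{proof}

\begin{lemma}\label{L34}
Let $G=G(W)$ be a power series in $W$, with derivative $\dot G$. Then
$$\la G\,(X_2-2WX_1)+(\tfrac12\dot G-WG)X_3\ra=-\la G\,\Xi_a\ra_{:a}.$$
\end{lemma}

\begin{proof}
Take top grades in \eqref{Qp}, in $H=Q\bar Q+\bar QQ$, and in $[Q,H]=[\bar Q,H]=0$. For $Y:=e^{-H_0-W^2}G(W)$ we obtain
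$$\{Q_0,Y\bar Q_0'\}+\{\bar Q_0,YQ_0'\}=YH_0'+\tfrac12(\partial_WY)\beta.$$
Multiply by a function $f(y)$ supported in the chart, apply $\Ber_{m-1}$, and integrate in $(y,\xi)$. Brackets integrate to zero, and $\{Q_0,f\}=f_{:a}\theta_a$, $\{\bar Q_0,f\}=-f_{:a}\bt_a$. So the left side gives the integral of $f_{:a}Y(\bt_aQ_0'+\bar Q_0'\theta_a)$. Now use $H_0'=U'-2WW'$ and Lemma \ref{L21}.
\end{proof}

If $\sigma=1$, then $W\gamma_3=\gamma_2-1$ and $\dot\gamma_3=2\gamma_2-\gamma_4$. For $G=-\frac14\gamma_3$, the left side in Lemma \ref{L34} is therefore $A_0^1$. This proves Theorem \ref{T2} (4).

\section{Interior invariants and variational formulas}\label{S4}
\begin{lemma}\label{L41}
One has $A^j=0$ for $j$ negative or odd, $A^0=\la1\ra_M$, and $12A^2dx=(A^0)_{;ii}dx+\partial_s(A^0dx)$.
\end{lemma}

\begin{proof}
The Hodge operator shows that $\ad_{n,m}$ has parity $(-1)^m$ in $\phi$ \cite[Lemma 2.3]{GKV1}. Only even $n$ occur, so $A^j=0$ for odd $j$.

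Let $\mathbf e_n$ be the endomorphism valued coefficients of the heat kernel on the diagonal. Let $\Omega_{uv}$ be the curvature of the exterior bundle; up to sign it is $R_{uvij}\bt_i\theta_j$. By \cite{G94}, $\mathbf e_n$ is a universal non-commutative polynomial of weight $n$ in $E$, $\Omega$, $R$, and their covariant derivatives, with indices contracted in pairs. Here $E,\Omega,R$ have weight $2$ and a derivative has weight $1$. In $(4\pi)^{m/2}\sum_n\mathbf e_n$ the monomials
\begin{equation}\label{mon}
1,\qquad\tau,\qquad E_{;uu},\qquad E_{;u}E_{;u},\qquad\Omega_{uv}\Omega_{uv}
\end{equation}
have coefficients $1,\frac16,\frac16,\frac1{12},\frac1{12}$; see also \cite[Theorem 2.1]{GKV2}.

Call weight minus grade the \emph{defect}. Then $A^j$ is the supertrace of the part of $\sum_n\mathbf e_n$ of defect $j$. The factors $\EE,\Omega,R$ have defects $0,1,2$. A derivative adds $1$ to the defect, and a commutator adds at least $1$. Modulo defect $3$, we therefore need only the monomials \eqref{mon} multiplied by powers of $E$, and the order of the factors is immaterial. Adding a constant $c$ to $E$ multiplies the heat kernel by $e^{tc}$, which fixes their coefficients. Thus, modulo defect $3$,
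$$(4\pi)^{m/2}\sum_n\mathbf e_n=\exp_\star(\EE)
+e^\EE\big(-\tfrac1{12}\tau+\tfrac16\EE_{;uu}+\tfrac1{12}\EE_{;u}\EE_{;u}+\tfrac1{12}\Omega_{uv}\Omega_{uv}\big).$$
Here $\star$ and the brackets involve only the variables $\theta_i,\bt_i$.

Write $\{\EE,e^{t\EE}\}_2=e^{t\EE}(tS_1+t^2S_2)$, where $S_1=\{\EE,\EE\}_2$. Brackets have zero Berezin integral, so $\la S_2\ra_M=-\la S_1\ra_M$. The series $Y=\exp_\star(t\EE)$ satisfies $\partial_tY=\frac12(\EE\star Y+Y\star\EE)=\EE Y+\frac18\{\EE,Y\}_2+\cdots$. Hence $\exp_\star(\EE)=e^\EE(1+\frac1{16}S_1+\frac1{24}S_2)$ modulo defect $3$. This proves the claims for $j\le0$ and gives
\begin{equation}\label{A2}
12A^2=(A^0)_{;uu}+\la\EE_{;uu}+\tfrac14\{\EE,\EE\}_2+\Omega_{uv}\Omega_{uv}-\tau\ra_M.
\end{equation}

Use left derivatives, and write $\EE_{\bar uv}:=\partial_{\theta_v}\partial_{\bt_u}\EE$, and so on. Then
\begin{gather*}
\tfrac14\{\EE,\EE\}_2=\tfrac12\EE_{\bar uv}\EE_{\bar vu}+\tfrac12\EE_{uv}\EE_{\bar v\bar u},\\
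\EE_{\bar uv}=2R_{uijv}\bt_i\theta_j+2\phi_{;uv},\qquad
\EE_{uv}=R_{ijuv}\bt_i\bt_j,\qquad\EE_{\bar u\bar v}=R_{uvkl}\theta_k\theta_l.
\end{gather*}
The first Bianchi identity gives $2R_{iukv}R_{jvlu}+R_{ikuv}R_{jluv}=2R_{iukv}R_{julv}$. Therefore
\begin{align*}
\tfrac14\{\EE,\EE\}_2+\Omega_{uv}\Omega_{uv}={}&-(\tfrac12R_{ijuv}R_{kluv}+2R_{iukv}R_{julv})\bt_i\bt_j\theta_k\theta_l\\
&+4R_{uijv}\phi_{;uv}\bt_i\theta_j+2\phi_{;uv}\phi_{;uv}.
\end{align*}
Keep the frame orthonormal by setting $\partial_se_i=\rho_{ij}e_j$. The standard evolution equations for the Ricci flow and the heat equation \cite{Ha,CLN} are identities for first variations. With our signs they read
\begin{gather*}
\partial_sR_{ijkl}=R_{ijkl;uu}-R_{ijuv}R_{kluv}-2R_{iukv}R_{julv}+2R_{iulv}R_{jukv},\\
\partial_s\phi_{;ij}=\phi_{;ijuu}+2R_{uijv}\phi_{;uv},\qquad\partial_s\phi_{;i}=\phi_{;iuu}.
\end{gather*}
So the last term of \eqref{A2} is $\la\partial_s\EE-\tau\ra_M$. Since $\partial_sdx=-\tau\,dx$, the lemma follows.
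\end{proof}

Let $\partial_{h,\psi}$ denote the derivative as $(g,\phi)$ varies in the direction $(h,\psi)$, with the smearing endomorphism held fixed. Put $\partial_f:=\partial_{0,f}$ and
$$\EE_f:=\partial_f\EE=2f_{;ij}\bt_i\theta_j-2f_{;i}\phi_{;i}.$$

\begin{lemma}\label{L42}
Let $\sigma=1$ and let $h_{am}=0$ on $\partial M$. Then $\partial_{h,\psi}a_n(f)=\partial_fa_n(\kappa)$, where $\kappa:=\psi-\frac12\hat h$.
\end{lemma}

\begin{proof}
Conjugate by $e^\phi$. Then $\Delta=dd^*+d^*d$, where the adjoint is taken for the measure $e^{-2\phi}dx$. The boundary conditions become $\xxi_m\omega=\xxi_md\omega=0$, and they do not vary. The inner product has derivative $-2(\kappa\,\cdot,\cdot)$, so $d^*$ has derivative $2[\kappa,d^*]$.

Put $K_s:=e^{-s\Delta}$. For smooth $\omega$ one has $K_sd\omega=dK_s\omega$. If $\xxi_m\omega=0$ on $\partial M$, then also $K_sd^*\omega=d^*K_s\omega$, and $\kappa$ preserves this condition. Take two variations, with endomorphisms $\kappa_1$ and $\kappa_2$. By Duhamel's formula, the derivative of $\Str(\kappa_1K_t)$ along the second is
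\begin{align*}
-2\int_0^t\Str\big\{&\kappa_1dK_s\kappa_2d^*K_{t-s}-\kappa_1d^*K_s\kappa_2dK_{t-s}\\
&-\kappa_1dd^*K_s\kappa_2K_{t-s}+\kappa_1K_s\kappa_2d^*dK_{t-s}\big\}\,ds.
\end{align*}
By graded cyclicity, the first two terms are interchanged by $\kappa_1\leftrightarrow\kappa_2$, $s\leftrightarrow t-s$. Each of the other two is symmetric in $\kappa_1,\kappa_2$, as one sees by taking adjoints. So the integral is symmetric. Take $\kappa_1=f$ and $\kappa_2=\kappa$. The heat expansion of a smooth family of boundary problems can be differentiated term by term \cite{BG,G94}, and the lemma follows.
\end{proof}

Let $f,h,\psi$ be supported in the interior. By the count of defects, $\str(\psi\mathbf e_n)$ and $\str(\hat h\mathbf e_n)$ have degrees at most $n-m$ and $n-m+1$ in $\phi$. Their parts of these degrees sum to $\la\psi\ra_M$ and $\la\hat h\ra_M$. Apply Lemma \ref{L42} to $h$ and $\psi$ separately and compare top degrees. This gives $\int_Mf\,\partial_{h,\psi}(A^0dx)=\int_M\la\kappa\EE_f\ra_Mdx$.

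Choose $h=-2\rho$ and $\psi=\phi_{;ii}$ near the support of $f$, so that $\kappa=\KK$ there. By Lemma \ref{L41},
\begin{equation}\label{weak}
\int_MfA^2dx=\mathcal T(f):=\frac1{12}\int_M\la f_{;ii}+\KK\EE_f\ra_M\,dx.
\end{equation}
Integration by parts gives $A^2=J_{i;i}$. This completes the proof of Theorem \ref{T2} (1).

\section{Completion of the proof of Theorem \ref{T2}}\label{S5}
It remains to prove Assertion (5). Let $\sigma=1$, and let $f$ be independent of $r$ on a collar of $\partial M$. Define $\BB$ by
\begin{equation}\label{Bdef}
\int_MfA^2dx+\int_{\partial M}fA_0^2\,dy=\mathcal T(f)+\BB.
\end{equation}
Green's formula gives $\BB=\int_{\partial M}f(A_0^2-J_m-T_{am:a})dy$. Set $\GG:=X_3\EE_f-4f_{:a}L_{ab}\Xi_b$. After integration by parts on $\partial M$, Assertion (5) is equivalent to
\begin{equation}\label{claim}
\BB=\int_{\partial M}\Big\la\frac{\gamma_2}{24}(f_{:aa}+\tilde\KK\EE_f)+\frac{L_{aa}\EE_f}{24\sqrt\pi}
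+\frac{\gamma_4}8X_1\EE_f+\frac{\gamma_4+\gamma_6}{32}\GG\Big\ra dy.
\end{equation}
In each degree in $\phi$, both integrands are polynomial in the derivatives of $g_r$ and $\phi$ at $r=0$. Let $\NN$ multiply a monomial by the total number of $r$ derivatives in it. It suffices to prove \eqref{claim} for product structures, and to prove it after applying $\NN$.

\smallskip\noindent\emph{Step 1: product structures.} Here $\Delta=-\partial_r^2+H$, with Neumann conditions on one component and Dirichlet conditions on the other. Thus $A_0^2=\frac12\tilde A^2$. Reflection in $r$ shows that $J_m=T_{am}=0$. Since $\gamma_2=1$ and $L$, $X_1$, $\GG$ vanish, \eqref{claim} reduces to \eqref{weak} on $\partial M$.

\smallskip\noindent\emph{Step 2: stretching the collar.} Let $\alpha(r)$ be a cutoff function supported in the collar and equal to $1$ near $r=0$. Consider the metrics $e^{2\epsilon\alpha}dr^2+g_r$. For this variation $\kappa=-\frac12\alpha\chi$, and $\BB$ has derivative $-\NN\BB$.

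Among the components of $R$, $\nabla^2\phi$, and $\nabla^2f$, only $R_{ammb}$ and $\phi_{;mm}$ have variations which involve derivatives of $\alpha$. By the structure equations, the terms in question are $-\alpha'L_{ab}$ and $-\alpha'\phi_{;m}$. They contribute $-2\alpha'W\bt_m\theta_m$ to the variation of $\EE$, and $-\alpha'(W+L_{aa}\bt_m\theta_m)$ to that of $\KK$. So $\mathcal T(f)$ has derivative $\int_M(\alpha Y_0-\alpha'Y_1)dx$, where $Y_0$ is independent of $\alpha$ and
$$12Y_1=\la2W\bt_m\theta_m(f_{:aa}+\KK\EE_f)+(W+L_{aa}\bt_m\theta_m)\EE_f\ra_M.$$

The left side of \eqref{Bdef} is $\sum_n[a_n(f)]_{n-m-2}$. By Lemma \ref{L42}, its derivative is $\partial_f\sum_n[a_n(\kappa)]_{n-m-1}$. By Lemma \ref{L31} and the count of grades in Section \ref{S3}, this equals $\int_M\alpha Y_2\,dx-\partial_f\mathcal A$, where $Y_2$ is independent of $\alpha$ and
$$\mathcal A:=\frac12\int_{\partial M}\LL_1(\tr Z_1)|_{z=0}\,dy.$$
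Replace $\alpha(r)$ by $\alpha(cr)$ and let $c\to\infty$. We obtain
\begin{equation}\label{NB}
\NN\BB=\int_{\partial M}Y_1\,dy+\partial_f\mathcal A.
\end{equation}

\smallskip\noindent\emph{Step 3: evaluation.} Since $f'=0$, we have $\partial_fW=\partial_fX_1=0$ and $f_{;am}=L_{ab}f_{:b}$. Hence $\partial_f\la G(W)X_3\ra=\la G(W)\GG\ra$ for any power series $G$. By \eqref{split},
$$2\sqrt\pi\la\bt_m\theta_mX\ra_M=\la X\ra,\qquad2\sqrt\pi\la W\ra_M=\la W(2X_1+X_3)\ra.$$
Use these identities, the relation $\la W\EE_f\ra_M=\partial_f\la W\ra_M$, and the formula for $\KK$ in \eqref{split}. They give
\begin{equation}\label{Y1}
24\sqrt\pi\,Y_1=\la2W(f_{:aa}+\tilde\KK\EE_f)+(1-2W^2)L_{aa}\EE_f+4WX_1\EE_f+W\GG\ra.
\end{equation}

Next, $\tr Z_1=\tr\chi Z_1+2Z_1^{--}$, and $\int_{\partial M}A_0^1dy=0$ by Assertion (4). So Lemma \ref{L33} yields
$$\mathcal A=\int_{\partial M}\big\la\tfrac14X_1+\tfrac1{6\sqrt\pi}X_2+(\tfrac18-\tfrac1{16}\gamma_6)X_3\big\ra dy.$$
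Lemma \ref{L34} with $G=1$ lets us replace $X_2$ by $W(2X_1+X_3)$ in this integral. Apply $\partial_f$ and combine the result with \eqref{NB} and \eqref{Y1}:
\begin{equation}\label{NB2}
\begin{aligned}
\NN\BB=\int_{\partial M}\Big\la&\frac W{12\sqrt\pi}(f_{:aa}+\tilde\KK\EE_f)+\frac{1-2W^2}{24\sqrt\pi}L_{aa}\EE_f\\
&+\Big(\frac14+\frac W{2\sqrt\pi}\Big)X_1\EE_f+\Big(\frac18+\frac{5W}{24\sqrt\pi}-\frac{\gamma_6}{16}\Big)\GG\Big\ra dy.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 4: comparison.} The exponent in $\la\cdot\ra$ is $\tilde\EE-W^2$, and $\NN W=W$. If $\NN X=iX$, it follows that
$$\NN\la G(W)X\ra=\la(\mathcal D_iG)X\ra,\quad\text{where}\quad\mathcal D_i:=i+W\partial_W-2W^2.$$
With $\theta_m=\bt_m=0$, the four factors $f_{:aa}+\tilde\KK\EE_f$, $L_{aa}\EE_f$, $X_1\EE_f$, $\GG$ have $i=0,1,2,2$. From the series for the $\gamma_i$,
$$\mathcal D_0\gamma_2=\frac{2W}{\sqrt\pi},\quad\mathcal D_11=1-2W^2,\quad
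\mathcal D_2\gamma_4=2+\frac{4W}{\sqrt\pi},\quad\mathcal D_2\gamma_6=2+\frac{8W}{3\sqrt\pi}-2\gamma_6.$$
So $\NN$ maps the right side of \eqref{claim} to the right side of \eqref{NB2}. This proves \eqref{claim} and completes the proof of Theorem \ref{T2}.\qed

\begin{proof}[Proof of Corollary \ref{C4}]
Assertions (1)--(3) and the upper bound in (4) follow from \eqref{rec}. For the lower bound, evaluate $A_k^0$ at a boundary point of the unit ball at which $\phi_{;m}=0$. Its terms of degree $0$ and $1$ in $\nabla^2\phi$ are non-zero multiples of $e^{-|d\phi|^2}$ and $\phi_{;aa}e^{-|d\phi|^2}$. So every degree in $\phi$ occurs in $A_k^0$.
\end{proof}

\begin{remark}\label{R1}
We compare with \cite{GKV1}. Put $\mathcal R:=R_{abcd}\bt_a\bt_b\theta_c\theta_d$ and $c_{i,s}:=\{8^i\pi^ii!\,s!\vol(S^s)\}^{-1}$. Since $s!\vol(S^s)=2(4\pi)^{s/2}\Gamma(1+\frac s2)$, Theorem \ref{T2} (2) gives
$$\ad_{m+k,m,k}=\pi^{k/2}\sum_{2i\le m-1}c_{i,m+k-2i-1}\Ber_{m-1}(\mathcal R^i\hat L^{m-2i-1}).$$
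The case $k=0$ is Chern's integrand, and the case $k=1$ is \cite[Theorem 1.2 (3)]{GKV1}.

For $\phi=0$, the two summands of $\Xi_a$ contribute equally to Theorem \ref{T2} (4), and $2\bar C=R_{abcm}\bt_a\bt_b\theta_c$. Hence
$$\ad_{m+1,m,0}=\frac1{4\sqrt\pi}\sum_{2i\le m-3}c_{i,m-2i-2}
\big\{\Ber_{m-1}(\mathcal R^i\hat L^{m-2i-3}R_{abcm}\bt_a\bt_b\theta_c\theta_d)\big\}_{:d}.$$
The second sum in Theorem 1.2 (2) of the arXiv text of \cite{GKV1} has $\frac1{2\sqrt\pi}$ in place of $\frac1{4\sqrt\pi}$, and it omits the term $2i=m-3$. Both corrections can be confirmed independently. The factor $\frac12$ is present in Lemma 4.3 of that paper and is dropped in its Section 5.

For the omitted term, take the metric $dy_1^2+e^{-y_1^2r}dy_2^2+dr^2$. At the origin, the only term of the boundary integrand of $a_4$ in \cite{BG,Va} which contributes to $\ad_{4,3,0}$ is $(4\pi)^{-3/2}\frac1{360}(60+180\chi)E_{;m}$. Its supertrace is $\frac14\pi^{-3/2}$. This agrees with the formula above, whereas \cite{GKV1} gives $0$.
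\end{remark}

\begin{remark}
Let $m=2$ and $\phi=0$, and let $K$ be the Gaussian curvature. Corollary \ref{C4} gives
$$\ad_{4,2,0}=\frac{K_{;m}+L_{11:11}}{12\pi},\qquad\ad_{4,2,1}=-\frac{L_{11}^2}{60\pi},\qquad\ad_{4,2,2}=\frac{L_{11}}{12\pi}.$$
These values agree with the general formula for $a_4$ in \cite{BG,Va}.
\end{remark}

\end{document}
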